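\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The exact mass of the dimensional crossover]{The exact critical mass for the dimensional crossover of NLS ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the product of $\R^N$ with a compact metric graph, the NLS ground states of small mass are solitons of $\R^N$. They start to depend on the graph variable at a mass $\mu_2$, which is at most the mass $\mu_1$ at which the soliton stops being a local minimizer. We prove that $\mu_2=\mu_1$ when the graph is a segment or a circle, for every $N\ge2$ and every $2<p\le 2+4/(N+6)$. The number $6$ cannot be replaced by a smaller constant. The result follows from a sharp Gagliardo--Nirenberg inequality, which we prove by mass transport although its optimizer is not explicit. In the same range we obtain the optimal lower bound for $\mu_2$ among graphs of given length. We also show that $\mu_2<\mu_1$ near the $L^2$-critical exponent. Finally, the formula of Berestycki and Wei for the critical width of a slab is proved in the above range, and is shown to fail for some larger exponents.
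\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$ and a compact connected metric graph $\cG$ of total length $l$. A \emph{ground state of mass $\mu$} is a real-valued minimizer of
\[
E_p(u)=\frac12\int_{\R^N\times\cG}\big(|\nabla_xu|^2+|\partial_yu|^2\big)-\frac1p\int_{\R^N\times\cG}|u|^p
\qquad\text{subject to}\qquad \int_{\R^N\times\cG}u^2=\mu .
\]
We write the exponent as
\[
p=2+\frac4{N+d},\qquad d>0,
\]
so that the problem is $L^2$-subcritical exactly when $d>1$. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{p-1}$ in $\R^N$. Let $-\lambda<0$ be the lowest eigenvalue of $\cL=-\Delta+1-(p-1)Q^{p-2}$. For every mass, a rescaling of $Q$ is a constrained critical point independent of $y$, called the \emph{semi-trivial solution}.

For $d>1$, Soave, Verzini and Villata \cite[Theorems 1.1, 1.2 and 1.5]{SVV} proved that ground states exist for all masses, and they identified two thresholds. Ground states are semi-trivial for $\mu<\mu_2$ and depend on $y$ for $\mu>\mu_2$, where $\mu_2>0$. The semi-trivial solution is a local minimizer for $\mu<\mu_1$ and is not one for $\mu>\mu_1$. In our normalization,
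\begin{equation}\label{mu1}
\mu_1=l\,\|Q\|_2^2\,\Big(\frac{\alpha_1}{\lambda}\Big)^{d/2},
\end{equation}
where $\alpha_1$ is the first nonzero eigenvalue of the Kirchhoff Laplacian on $\cG$.

Thus $\mu_2\le\mu_1$. The positivity of $\mu_2$ comes from a compactness argument, which does not give its value. The question is whether the soliton remains the global minimizer as long as it is a local one. We answer it for segments and circles when $d\ge6$, and show that the answer changes for smaller $d$.

\subsection*{Relations with earlier work}

\subsubsection*{Product spaces} The crossover was discovered by Terracini, Tzvetkov and Visciglia \cite{TTV} on products of $\R^N$ with compact manifolds; see \cite{PVY} for local minimizers. To our knowledge, the critical mass of \cite{TTV,SVV} has not been computed for any $N\ge2$ and any subcritical exponent.

\subsubsection*{Slabs} Berestycki and Wei \cite{BW} studied the minimizers of $\|u\|_{H^1}/\|u\|_p$ on $\R^N\times(0,L)$. They found a critical width $L_*$ beyond which these depend on $y$. They also state that $L_*=\pi/\sqrt\lambda$ for all Sobolev subcritical exponents (remark after Theorem 1.1 in the arXiv version). The argument given there only yields $L_*\le\pi/\sqrt\lambda$.

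\subsubsection*{One Euclidean variable} Much more is known for $N=1$, which we do not treat. At fixed frequency, Dolbeault, Esteban and Loss \cite{DEL} proved that linear stability of the line soliton implies its global minimality. The bifurcation from it is analysed in \cite{Yam,ABIK}, and the positive solutions of the cubic equation are classified in \cite{WY}. The proof in \cite{DEL} relies on the explicit form of the soliton. For $N\ge2$ there is no formula for $Q$ or for $\lambda$.

\subsection*{The sharp inequality, and the tools}

Our positive results all follow from one inequality.

\begin{thm}\label{thm:GN}
Let $N\ge2$, $d\ge6$ and $c=\lambda(d+2)/d$. Endow $\R^N\times(0,\pi)$ with the measure $dx\,dy/\pi$. Then every $u\in H^1(\R^N\times(0,\pi))$ satisfies
\begin{equation}\label{GN}
\Big(\frac{\|u\|_p}{\|Q\|_p}\Big)^{N+d+2}\le
\Big(\frac{\|\nabla_xu\|_2}{\|\nabla Q\|_2}\Big)^{N}\,\frac{\|u\|_2^2}{\|Q\|_2^2}\,
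\Big(\frac{\|u\|_2^2+c\|\partial_yu\|_2^2}{\|Q\|_2^2}\Big)^{d/2},
\end{equation}
and equality forces $\partial_yu\equiv0$.
\end{thm}

We start from the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV} (see \cite{DELL} for the line), applied to the $y$-average of $u^p$. Two additions are needed. A null Lagrangian, built from a nonnegative function of Pohozaev type, replaces the explicit formula for the optimizer. A correction built from the first eigenfunction of $\cL$ makes the estimate exact along the unstable mode.

What remains is an inequality on the segment for each value of $|x|$. It is of the type of the improved interpolation inequalities of \cite{DEKL}, but we need the exact fourth order constant in the limit $p\to2$. We get it from a lower bound on a period function, found through its Laplace transform, a device used by Rothe \cite{Rothe} for the Lotka--Volterra system.

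\subsection*{The critical mass}

\subsubsection*{The range $d\ge6$} Here the two thresholds coincide.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $2<p\le2+4/(N+6)$.
\begin{itemize}
\item[($i$)] If $\cG$ is a segment or a circle, then $\mu_2=\mu_1$. For $\mu\le\mu_1$ the semi-trivial solution is the only ground state, up to sign and translations. For $\mu>\mu_1$ every ground state depends on $y$.
\item[($ii$)] Every $\cG$ of length $l$ satisfies
\[
\mu_2\ge l\,\|Q\|_2^2\,\Big(\frac{\pi^2}{\lambda l^2}\Big)^{d/2},
\]
with equality for the segment. If $\cG$ is covered by cycles, then $\pi^2$ can be replaced by $4\pi^2$, with equality for the circle.
\end{itemize}
\end{thm}

Part ($i$) includes the mass $\mu=\mu_1$, at which even local minimality is left open in \cite{SVV}.

\subsubsection*{Crossover before the instability} Neither the restriction on $p$ nor the one on $\cG$ can be dropped.

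\begin{thm}\label{thm:fail}
Let $N\ge2$ and $d>1$. Then $\mu_2<\mu_1$ in each of the following cases:
\begin{itemize}
\item[($i$)] $\cG$ is a segment or a circle, $d\le d_0<6$, and $N$ is large enough in terms of $d_0$;
\item[($ii$)] $\cG$ is a segment or a circle and $d<d_1$, where $d_1>1$ is an absolute constant;
\item[($iii$)] some eigenfunction $\varphi$ for $\alpha_1$ has $\int_\cG\varphi^3\ne0$, as on the star with three equal edges.
\end{itemize}
\end{thm}

By ($i$), the number $6$ in Theorem \ref{thm:main} is the best one that is independent of $N$. We do not determine the best number for a fixed $N$.

\subsubsection*{Fixed frequency} The formula of \cite{BW} holds in our range, but not in general.

\begin{thm}\label{thm:slab}
If $N\ge2$ and $d\ge6$, the minimizers of $\|u\|_{H^1}/\|u\|_p$ on $\R^N\times(0,L)$ are independent of $y$ if and only if $L\le\pi/\sqrt\lambda$. If $0<d\le d_0<4$ and $N$ is large enough in terms of $d_0$, then $L_*<\pi/\sqrt\lambda$.
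\end{thm}

\subsection*{Plan of the paper and notation}

Section \ref{sec:soliton} concerns the soliton, and Section \ref{sec:segment} the segment. Theorem \ref{thm:GN} is proved in Section \ref{sec:GN}, and the other theorems in Section \ref{sec:mass}. Throughout,
\[
a=\frac{p-2}2=\frac2{N+d}<1,\qquad s=2+a,\qquad n=N+d+2=\frac pa,\qquad c=\frac{d+2}d\,\lambda,\qquad \av f=\frac1\pi\int_0^\pi f\,dy .
\]

\section{Background on the soliton and on its linearization}\label{sec:soliton}

We use the following classical facts \cite{Wein,Kwong}. The function $Q$ is unique, $Q'(r)<0$ for $r>0$, and $Q$ minimizes $\|u\|_{H^1}/\|u\|_p$ on $\R^N$. Moreover
\begin{equation}\label{poh}
\frac{\|\nabla Q\|_2^2}{N}=\frac{\|Q\|_2^2}{d+2}=\frac{\|Q\|_p^p}{n}.
\end{equation}
Let $\psi>0$ be the radial eigenfunction with $\cL\psi=-\lambda\psi$. As $r\to\infty$, $Q'/Q\to-1$ and $\psi'/\psi\to-\sqrt{1+\lambda}$. We set
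\[
h=-\frac{Q'}Q,\quad V=Q^{2a},\quad P=Q^{-a},\quad b_1=h'+ah^2,\quad b_2=(N-1)\frac hr,\quad b=b_1+b_2 .
\]
Then $V'=-2ahV$, $P'=ahP$, $P''=ab_1P$ and $\Delta P=abP$. The equation for $Q$ reads
\begin{equation}\label{ric}
b=V-1+(1+a)h^2 .
\end{equation}

\subsection{Monotonicity properties}

We repeatedly use an elementary fact.
\begin{itemize}
\item[(S)] If $F\in C^1(0,\infty)$ tends to zero at $0$ and at $\infty$ and is negative somewhere, then $F<0$ on an interval $[r_1,r_2]$ with $F'(r_1)<0<F'(r_2)$.
\end{itemize}

\begin{lemma}\label{lem:Q}
For every $d>0$ the following hold.
\begin{itemize}
\item[($i$)] $b$ is nonincreasing and $b\ge\max\{a,ah^2\}$.
\item[($ii$)] $S:=nb_1-b-s$ is nonnegative, $b_1>ah^2/2$, and
\begin{equation}\label{S}
(r^NQ^2S)'=r^{N-1}Q^2\big((d+2)b-Ns\big).
\end{equation}
\item[($iii$)] $h'/V$ is nonincreasing.
\item[($iv$)] $P'''\ge0$, and $b/\sqrt V$ is nondecreasing.
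\end{itemize}
\end{lemma}

\begin{proof}
\textit{First step: proof of ($i$).} Let $\delta=h/r-h'$ and $\sigma=aV-(1+a)h'=a(b+1)-(1+a)b_1$. Differentiating \eqref{ric}, we get
\[
b'=-2h\sigma,\qquad h''+2ahh'=b_1'=\frac{N-1}r\,\delta-2h\sigma ,
\]
and therefore
\[
(r^NQ^2\delta)'=2r^NQ^2h\Big(aV-\frac hr\Big),\qquad (Q^2\sigma)'=-(1+a)\frac{N-1}rQ^2\delta .
\]
Where $\delta<0$, the function $h/r$ increases, so $aV-h/r$ decreases. By (S), $\delta\ge0$ (compare \cite[Lemma 3.2]{WY}). Hence $Q^2\sigma$ decreases to zero, $\sigma\ge0$, and $b$ decreases to its limit $a$. By \eqref{ric}, $ah^2\le a(b+1)/(1+a)\le b$.

\textit{Second step: proof of ($ii$).} Let $\varpi=b_1-h/r=ah^2-\delta$. We have $\varpi'=N\delta/r-2h\sigma$, $Nh/r=b-\varpi$ and $Nb_1=b+(N-1)\varpi$. With $k=s-p/N>0$, these identities give
\[
(r^NQ^k\varpi)'=a\,r^NQ^kh\Big(\frac{d+2}N\,b-2\Big).
\]
Thus $\varpi\ge0$, by ($i$) and (S). Next, $S=b-a-2\sigma/a$ and $S'=nb_1'-b'$, so
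\[
rS'-2rhS=-n(N-1)\varpi=(d+2)b-Ns-NS .
\]
This is \eqref{S}, and $S\ge0$ follows again from ($i$) and (S). In particular $b_1\ge(b+s)/n>ah^2/2$.

\textit{Third step: proof of ($iii$).} Let $H=arh$, $\eta=rh'/h$ and $Z=b_1'/h=(N-1)(1-\eta)/r^2-2\sigma$. Since $\delta,\varpi\ge0$, we have $0\le1-\eta\le H$. Moreover
\[
rH'=H(1+\eta),\qquad r\eta'=\eta(1-\eta)-2H\eta+r^2Z,
\]
and the equation for $\sigma$ yields
\[
(r^{N-1}Q^2Z)'=(N-1)r^{N-4}Q^2w,\qquad w:=2H-(1-\eta)(2+\eta).
\]
At a zero of $w$, the bounds $0\le 1-\eta\le H$ force $\eta\ge0$, and there
\[
rw'=2(1-\eta^2)^2+(1+2\eta)r^2Z .
\]
So $w$ cannot pass from positive to negative values on an interval where $Z>0$. Applying (S) to $-r^{N-1}Q^2Z$ gives $Z\le0$. Finally, $(h'/V)'=hZ/V$.

\textit{Fourth step: proof of ($iv$).} Let $\zeta=rP''/P'=\eta+H\ge1$, $\xi=(N-1)(\zeta-1)/r^2\ge0$ and $\tilde Z=P'''/P'$. Then
\[
(\Delta P)'=P'(\tilde Z+\xi),\qquad r\zeta'=\zeta(1-\zeta)+r^2\tilde Z,\qquad r\xi'=(N-1)\tilde Z-(2+\zeta)\xi .
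\]
Equation \eqref{ric} is $P\Delta P=a(1-P^2)+\frac n2P'^2$. Differentiating gives $P(\tilde Z+\xi)+\Delta P=nP''-2aP$. Differentiating once more,
\[
(r^{N-1}Q^2\tilde Z)'=r^{N-2}Q^2\tilde w,\qquad \tilde w:=\xi(2+\zeta-2H)-2aH .
\]
Suppose that $\tilde Z<0$ and $\tilde w=0$ at some point. There $\zeta'<0$, $\xi'<0$ and $2+\zeta>2H$. The last inequality gives $rH'=H(1+\zeta-H)>0$. Hence $\tilde w'<0$ at that point, and (S) shows that $\tilde Z\ge0$. It follows that $b/\sqrt V=\Delta P/a$ is nondecreasing.
\end{proof}

We define smooth functions $\beta,\kappa,\nu$ on $[0,\infty)$ by
\[
-\frac{\psi'}{\psi}=(1+\beta)h,\qquad \beta=a\kappa,\qquad \kappa=1+\nu .
\]
The eigenvalue equation becomes
\begin{equation}\label{beta}
h\beta'=(2a-\beta)V+\beta(1+\beta)h^2+\beta-\lambda .
\end{equation}

\begin{lemma}\label{lem:beta}
For every $d>0$ we have $a\le\beta\le\sqrt{1+\lambda}-1$ and $0\le\beta'\le a\beta h$.
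\end{lemma}

\begin{proof}
For a positive radial $f$, let $\cV_f=-\cL f/f$ and $F=r^{N-1}(\psi f'-\psi'f)$. Then $F'=r^{N-1}\psi f(\cV_f-\lambda)$. For the choices of $f$ below, $F$ vanishes at $0$ and at $\infty$.

First take $f=Q^{1+k}$ with $k>0$. Then $F$ has the sign of $\beta-k$, and
\[
\cV_f=(2a-k)V+k(1+k)h^2+k,\qquad \cV_f'=2hV\Big(k(1+k)\frac{h'}V-a(2a-k)\Big).
\]
For $k=a$, the function $\cV_f=a(b+2)$ is nonincreasing, so $\beta\ge a$ by (S). For any $k$, Lemma \ref{lem:Q}($iii$) shows that $\cV_f$ is first nondecreasing and then nonincreasing. Hence $F'$ cannot take the signs $+,-,+$ in this order. This excludes $\beta(r_1)>k>\beta(r_2)$ with $r_1<r_2$. So $\beta$ is nondecreasing, and its limit is $\sqrt{1+\lambda}-1$.

Now take $f=Qe^{-kP}$ with $k>0$. Then $F$ has the sign of $\beta-akP$, and $\cV_f=2aV+k^2P'^2+2khP'-k\Delta P$. The equation for $P$ gives
\[
\frac{P^3\cV_f'}{P'}=-4a+2k^2P^3P''+kP\Big(\frac{1-a}a\,(2PP''-P'^2)+a(P^2+1)\Big).
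\]
By Lemma \ref{lem:Q}($ii$) and ($iv$), both $P''$ and $2PP''-P'^2$ are positive and nondecreasing. So the right-hand side increases, and $F'$ cannot take the signs $-,+,-$ in this order. Hence $\beta/P$ is nonincreasing, that is, $\beta'\le a\beta h$.
\end{proof}

\subsection{Quantitative estimates}

Let $\E_Q$ be the mean with respect to $Q^2dx/\|Q\|_2^2$, and let $M_t=\E_QV^t$. By \eqref{poh}, $M_1=n/(d+2)$.

\begin{lemma}\label{lem:lambda}
For every $d>0$,
\begin{equation}\label{lam}
2aM_1\le\lambda\le\frac{2s}{d+1},\qquad M_{1/2}^2\ge1+\frac{s(1-a)}2(M_1-1).
\end{equation}
If $a\le1/30$, then also $\lambda\le4(1+4a)/(d+2)$.
\end{lemma}

\begin{proof}
The lower bound on $\lambda$ follows from $\cL Q=-2aVQ$. Let $\overline{rh}$ be the mean of $rh$ with respect to $\psi Q\,dx$. Testing $\cL(Q/a+rQ')=-2Q$ with $\psi$ gives $\lambda(1/a-\overline{rh})=2$. From $\int\operatorname{div}(x\psi Q)=0$ and $\beta\ge a$ we get $\overline{rh}\le N/s$. Since $1/a-N/s=(d+1)/s$, the upper bound follows.

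Testing the equation for $Q$ with $QV^t$ gives $(1+2at)\E_Q[V^th^2]=M_{t+1}-M_t$. Hence
\[
\E_Q\frac b{\sqrt V}=\frac{2(M_{1/2}-M_{-1/2})}{1-a},\qquad \E_Qb=s(M_1-1),\qquad \E_Q[Vb]=\frac{2+3a}{1+2a}(M_2-M_1).
\]
The function $b/\sqrt V$ is nondecreasing and $V$ is decreasing. Chebyshev's inequality, for the measures $Q^2dx$ and $\sqrt VQ^2dx$, therefore gives
\[
\E_Qb\le M_{1/2}\,\E_Q\frac b{\sqrt V},\qquad M_{1/2}\,\E_Q[Vb]\le M_{3/2}\,\E_Qb .
\]
As $M_{1/2}M_{-1/2}\ge1$, the first inequality completes the proof of \eqref{lam}. In the second, put $K=M_2/M_1^2\ge1$ and use
\[
M_2-M_1\ge KM_1(M_1-1),\qquad M_{3/2}^2\le KM_1^3,\qquad M_{1/2}^2\ge\tfrac12s(1-a)M_1 .
\]
We obtain
\[
K\le\frac{2s(1+2a)^2}{(1-a)(2+3a)^2}\le\frac{(1+a/2)^3}{1-a}.
\]
The second variation of $\|u\|_{H^1}/\|u\|_p$ at $Q$ gives $\lambda\|\psi\|_2^2\le2a(\int VQ\psi)^2/\int VQ^2$. By the Cauchy--Schwarz inequality, $\lambda\le2aM_1K=4(1+a)K/(d+2)$. Finally, $(1+a)K\le1+4a$ for $a\le1/30$.
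\end{proof}

The soliton will enter the inequality on the segment through the following positive functions of $r$:
\begin{equation}\label{Dphi}
\cB=\kappa b+h\nu'+s\kappa\nu h^2,\qquad D=\frac{a^2\cB}\lambda,\qquad \phi=\frac{a^2}\lambda\Big(\frac V{1+a}+\kappa^2h^2\Big).
\end{equation}
In view of \eqref{ric}, equation \eqref{beta} is equivalent to $p\phi=a+D$.

\begin{proposition}\label{prop:num}
Let $d\ge6$, so that $a\le1/4$. Then, for every $r\ge0$,
\begin{gather}
c\le\min\Big\{\frac67,\frac{2+11a}3\Big\},\qquad \phi\le\frac7{22},\label{n1}\\
a\,(V+h^2+1+2\nu h^2)\le3\lambda,\label{n2}\\
\nu^2b+2\nu h\nu'+\frac{(h\nu')^2}{2b_1}\le\frac5{4s}\,\cB .\label{n3}
\end{gather}
\end{proposition}

\begin{proof}
\textit{First step: the constant $c$.} By \eqref{lam}, $\lambda\le9/14$, so $\beta\le2/7$. Also $c\le(16+8a)/21\le6/7$. If $a\ge1/30$, then $(16+8a)/21\le(2+11a)/3$. If $a\le1/30$, Lemma \ref{lem:lambda} gives $c\le(2+8a)/3$.

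\textit{Second step: values at the origin.} Let $V_0=V(0)$ and $\alpha=M_1-1=N/(d+2)$, so that $a\alpha\le1/4$. Lemma \ref{lem:Q}($iv$) gives $(V_0-1)M_{1/2}/\sqrt{V_0}\le\E_Qb=s\alpha$. If $V_0-1>4\alpha$, this and \eqref{lam} would give
\[
16+8s(1-a)\alpha<s^2(1+4\alpha),\qquad\text{that is,}\qquad 16-s^2<12sa\alpha\le3s .
\]
This is false for $s\le9/4$. Therefore
\begin{equation}\label{V0}
a(V_0-1)\le4a\alpha\le2(\lambda-2a).
\end{equation}
At $r=0$, equation \eqref{beta} reads $(2a-\beta(0))(V_0-1)=\lambda-2a$. Thus $\kappa(0)\le3/2$. Put $z=\sqrt{V/V_0}\le1$. By Lemmas \ref{lem:Q}($iv$) and \ref{lem:beta},
\begin{equation}\label{z}
\kappa\le\frac3{2z},\qquad b\ge(V_0-1)z,\qquad V-1\le(V_0-1)z^2 .
\end{equation}
Since $h\beta'\le\beta^2h^2$, equation \eqref{beta} also gives
\begin{equation}\label{star}
\lambda\ge(2a-\beta)V+\beta h^2+\beta=a(V+h^2+1)+a\nu(h^2+1-V).
\end{equation}

\textit{Third step: the bound on $\phi$.} Multiplying \eqref{star} by $\beta$, we find $\lambda\phi\le\beta(\lambda-\beta)+(1-a/\beta)^2\beta^2V$. By \eqref{z} and \eqref{V0},
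\[
\beta^2V\le\tfrac94a(2\lambda-3a)\le\tfrac92a\lambda\big(1-\tfrac73a\big).
\]
Using $\beta\le2/7$ and the arithmetic-geometric mean inequality,
\[
\phi\le\tfrac9{56}+\tfrac92a\big(1-\tfrac73a\big)\big(1-\tfrac72a\big)^2\le\tfrac9{56}+\tfrac92a\big(1-\tfrac{28}9a\big)^3\le\tfrac9{56}+\tfrac{81}{56}\cdot\tfrac{27}{256}<\tfrac7{22}.
\]

\textit{Fourth step: proof of \eqref{n2}.} By \eqref{star}, the left-hand side is at most $2\lambda+a[2\nu(V-1)-(V+h^2+1)]$. We have $V+h^2+1\ge(1-a)b$. Hence, by \eqref{z} and \eqref{V0}, the second term is at most
\[
a(V_0-1)(sz-2z^2)\le\tfrac14s^2(\lambda-2a)\le(1+2a)(1-2a)\lambda\le\lambda .
\]

\textit{Fifth step: proof of \eqref{n3}.} We know that $0\le h\nu'\le a\kappa h^2\le2\kappa b_1$. So the left-hand side is at most $\nu^2b+(3\nu+1)h\nu'$. Since $5/(4s)\ge1/2$, it suffices to show that
\begin{equation}\label{red}
(\nu-1)\big(\nu+\tfrac12\big)b\le\kappa h^2\big[\tfrac54\nu-a\big(3\nu+\tfrac12\big)\big].
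\end{equation}
If $\nu\le1$, we use $b\ge ah^2$. Then \eqref{red} follows from $a(3\nu+\nu^2/\kappa)\le4a\nu\le\frac54\nu$.

If $\nu>1$, we use $\kappa(V-1)\le\frac32b$, which follows from \eqref{z}. By \eqref{ric}, it means $(\nu-\frac12)b\le(1+a)\kappa h^2$. So the left-hand side of \eqref{red} is at most $(1+a)\kappa h^2\big(\nu-\frac1{2\nu-1}\big)$, and it is enough that
\[
a\Big(4\nu+\frac12\Big)\le\frac\nu4+\frac1{2\nu-1}.
\]
As $a=\beta/\kappa\le\frac2{7(1+\nu)}$, this follows from
\[
14\nu^3-57\nu^2+45\nu+32=(14\nu+6)\big(\nu-\tfrac94\big)^2+\tfrac98\nu+\tfrac{13}8>0 .\qedhere
\]
\end{proof}

\section{An interpolation inequality on the segment}\label{sec:segment}

Let $\Sigma=\{\theta\in H^1(0,\pi):\theta\ge0,\ \av{\theta^2}=1\}$. For $\theta\in\Sigma$ we write $\E_\theta f=\av{\theta^2f}$ and $J=\av{\theta'^2}$.

\subsection{A period estimate}

\begin{lemma}\label{lem:period}
Let $0<m\le6/5$ and $c_m=(m+1)(m+4)/6$. Let $\theta\in\Sigma$ be a positive nonconstant solution of $-\theta''=\theta F(\log\theta)$ with $\theta'(0)=\theta'(\pi)=0$. Assume that $F\in C^1(\R)$ satisfies $F'\le\Lambda+mF$ for a constant $\Lambda$. Then
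\[
\Lambda>(4+m)J\qquad\text{and}\qquad \Lambda\ge1+c_mJ\Big(1+\frac J{2\Lambda}\Big).
\]
\end{lemma}

\begin{proof}
\textit{First step: comparison with a pure power.} The function $v=\log\theta$ consists of reflected copies of one strictly monotone arc. On its range $[v_-,v_+]$ write $v'^2=G(v)$. Then $G(v_\pm)=0$, $F=-G'/2-G$, and
\[
\int G^{-1/2}dv\le\pi,\qquad J=\frac{\int e^{2v}G^{1/2}dv}{\int e^{2v}G^{-1/2}dv},\qquad -\frac12G''-\Big(1-\frac m2\Big)G'+mG\le\Lambda .
\]
Evaluating the last inequality at the maximum of $G$ gives $\Lambda>0$. By the maximum principle,
\[
G\le G_0:=\frac\Lambda m\big(1-C_1e^{mv}-C_2e^{-2v}\big),\qquad\text{where } G_0(v_\pm)=0 .
\]
Since $G_0$ has two zeros, $C_1,C_2>0$. Put $q=2+m$ and $U(w)=(qw^2-2w^q)/m$, whose maximum is $U(1)=1$. For a suitable multiple $w$ of $e^v$ and some $E\in(0,1)$, we have $w^2G_0=\frac\Lambda q(U(w)-E)$. Integrating over $\{w>0:U(w)>E\}$, define
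\[
I_0=\int\frac{dw}{\sqrt{U-E}},\qquad I_1=\int\sqrt{U-E}\,dw,\qquad I_2=\int\frac{w^2\,dw}{\sqrt{U-E}},\qquad \cT(E)=\frac{\sqrt q}\pi I_0 .
\]
The bound $G\le G_0$ gives $\Lambda\ge\cT^2$ and $\Lambda/J\ge qI_2/I_1$. Since $wU'=qU-qw^2$, an integration by parts in $I_1$ shows that $qI_2=(4+m)I_1+qEI_0$. Thus
\begin{equation}\label{LT}
\Lambda\ge\cT(E)^2,\qquad \frac\Lambda J\ge4+m+qE\,\frac{I_0}{I_1}.
\end{equation}
This proves the first claim.

\textit{Second step: the Laplace transform of the period.} For $z>0$, Fubini's theorem and two Beta integrals give
\[
\int_0^1\cT(E)E^{z-1}dE=\frac1{\sqrt{\pi m}}\Big(\frac qm\Big)^z\Big(\frac q2\Big)^{2z/m}\frac{\Gamma(z)\Gamma(2z/m)}{\Gamma(qz/m+1/2)} .
\]
Let $k_\pm(u)=\sum_{i\ge1}2(\pm1)^{i-1}/(u^2+4\pi^2i^2)>0$, and in this step denote Laplace transforms by a hat. Binet's formula \cite[Chapter XII]{WW} and the duplication formula give
\[
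\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+\hat k_+(z)},\qquad \Gamma(z+\tfrac12)=\sqrt{2\pi}\,z^ze^{-z-\hat k_-(z)} .
\]
Hence the integral above equals $z^{-1}e^{\hat k(z)}$, where
\[
k(u)=k_+(u)+\frac m2k_+\Big(\frac{mu}2\Big)+\frac mqk_-\Big(\frac{mu}q\Big),\qquad k(0)=\frac1{12}+\frac m{24}+\frac m{24q}=\frac{c_m}{4q}=:k_0 .
\]
Inverting the transform in terms of convolution powers,
\begin{equation}\label{conv}
\cT(e^{-u})=1+\int_0^u\sum_{i\ge1}\frac{k^{*i}}{i!} .
\end{equation}
We have $k_+(u)\ge k_+(0)(1+\frac{u^2}{4\pi^2})^{-1}$. Grouping terms in pairs, we also have $k_-(u)\ge k_-(0)(1+\frac{u^2}{4\pi^2})^{-2}$. Now $m/q\le3/8$, and $e^u-1\ge\max\{1.3\,u^2,\ u^2/2+u^4/24\}$. It follows that $k(u)\ge k_0\big(1+\frac{e^u-1}{50}\big)^{-1}$. In the variable $\varepsilon=1-E=1-e^{-u}$, formula \eqref{conv} therefore gives
\[
\cT|_{\varepsilon=0}=1,\qquad \frac{d\cT}{d\varepsilon}\ge\frac{k_0}{1-\frac{49}{50}\varepsilon}.
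\]

\textit{Third step: conclusion.} Let $\alpha=(2m+1)/(4q)$ and $\alpha'=\alpha+2k_0$. For $m\le6/5$ we have $2\alpha+3k_0\le49/50$. The function $(1-\alpha\varepsilon)^{1/2}(1-\alpha'\varepsilon)^{3/2}$ is convex on $[0,1]$, so it is at least $1-(2\alpha+3k_0)\varepsilon$. Hence
\[
\frac d{d\varepsilon}\sqrt{\frac{1-\alpha\varepsilon}{1-\alpha'\varepsilon}}=\frac{k_0}{(1-\alpha\varepsilon)^{1/2}(1-\alpha'\varepsilon)^{3/2}}\le\frac{d\cT}{d\varepsilon}.
\]
Since $\cT$ decreases in $E$, we also have $I_1=\frac12\int_E^1I_0\le\frac\varepsilon2I_0$. So \eqref{LT} gives $\Lambda/J\ge2q/\varepsilon-m$, and
\[
1-\frac1\Lambda\ge1-\frac1{\cT^2}\ge\frac{2k_0\varepsilon}{1-\alpha\varepsilon}=\frac{c_m}{2q/\varepsilon-m-\frac12}\ge\frac{c_m}{\Lambda/J-\frac12}.
\]
This implies the second claim.
\end{proof}

\subsection{The inequality}

For $\theta\in\Sigma$ we set
\[
A=\av{\theta^p}=\E_\theta\theta^{2a},\quad B=\av{\theta^s}=\E_\theta\theta^a,\quad X=\log B,\quad Y=\log\frac A{B^2},\quad \hat X=\frac{2X}{sa},\quad \hat Y=\frac Y{a^2},
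\]
and
\[
g(J)=\frac1c\log(1+cJ),\qquad \ell=\frac12\log\big(1+2\pi\sqrt J\big).
\]
Since $\max\theta^2\le1+2\int_0^\pi|\theta\theta'|$, we have $\theta\le e^\ell$. Together with Jensen's inequality, this gives
\begin{equation}\label{XY}
X,Y\ge0,\qquad X+Y\le a\ell .
\end{equation}
Note that $g(J)$ decreases with $c$, and that $e^{4\ell}\le(1+\frac67J)(1+\frac{14}3\pi^2)$. So, if $c\le6/7$,
\begin{equation}\label{gl}
g(J)\ge\frac{14}3\ell-\frac92 .
\end{equation}

\begin{lemma}\label{lem:var}
Let $\theta\in\Sigma$, $1\le\ell_0\le4$ and $\tilde\theta=\min\{\theta,e^{\ell_0}\}$. Then $\E_\theta\tilde\theta^a\ge1$ and $\E_\theta\tilde\theta^{2a}\le e^{a^2(\ell_0+1)}(\E_\theta\tilde\theta^a)^2$.
\end{lemma}

\begin{proof}
For $t\ge0$ we have $\theta^2\tilde\theta^t\ge1+(1+t/2)(\theta^2-1)$. Hence $\Psi(t):=\log\E_\theta\tilde\theta^t\ge0$. The number $\Psi''(t)$ is the variance of $v=\log\tilde\theta$ for the probability measure proportional to $\theta^2\tilde\theta^t\,dy$. It is at most the mean of $(v-\ell_0/2)^2=\ell_0^2/4+v(v-\ell_0)$. The last product is positive only where $\theta<1$, so
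\[
\Psi''(t)\le\frac{\ell_0^2}4+\max_{v\le0}e^{2v}v(v-\ell_0)\le\frac{\ell_0^2}4+\frac1{e^2}+\frac{\ell_0}{2e}\le\ell_0+1 .
\]
As $\Psi(0)=0$, it follows that $\Psi(2a)-2\Psi(a)\le a^2(\ell_0+1)$.
\end{proof}

\begin{proposition}\label{prop:seg}
Let $a\le1/4$. Let $c,D>0$ and $\phi=(a+D)/p$ be numbers satisfying \eqref{n1}. Then every nonconstant $\theta\in\Sigma$ with $\ell\le4$ satisfies
\[
R(\theta):=(1-\phi)\hat X+\phi\hat Y+\frac58D\hat X^2<g(J).
\]
\end{proposition}

\begin{proof}
We have $D\le2\phi\le7/11$ and $m:=2a+D\le6/5$. We shall use the identity
\begin{equation}\label{lin}
(1-\phi)\hat X+\phi\hat Y=\frac1{a^2}\Big(\phi\log A-\frac2sDX\Big).
\end{equation}

\textit{First step: the case $J\ge23$.} Here $1.7\le\ell\le4$. By \eqref{XY} and Lemma \ref{lem:var}, $\hat X\le\ell$ and $\hat Y\le\ell+1$. Hence
\[
R\le\ell+\tfrac7{22}+\tfrac25\ell^2<\tfrac{14}3\ell-\tfrac92\le g(J).
\]
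By convexity, the middle inequality only has to be checked at $\ell=1.7$ and $\ell=4$.

\textit{Second step: an extremal function.} Suppose that the claim fails for some $\theta$ with $0<J\le23$. Let $K\ge1$ be the supremum of $R/g(J)$ on this set. As $J\to0$, $\theta\to1$ uniformly, and both $\hat X$ and $\hat Y$ are asymptotic to $\av{(\theta-\av\theta)^2}\le J$. So the ratio has upper limit at most $1$. If $K>1$, the supremum is therefore attained, by the compact embedding of $H^1$ in $C^0$. If $K=1$, it is attained by assumption.

Let $\theta$ be a maximizer. It maximizes $R(|\cdot|)-Kg(J)$ on the unit sphere of $L^2$ under the constraint $J\le23$. Being nonnegative and nonconstant, it is not a critical point of $J$ on the sphere. Thus the tangential differentials satisfy
\[
dJ=\rho\,dR,\qquad 0<\rho\le\frac{1+cJ}K .
\]
Put $\epsilon=\frac54a\hat X$ and $w=e^{av}/B$. By \eqref{lin}, $\theta$ solves $-\theta''=\theta F(\log\theta)$ with Neumann conditions, where
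\[
F(v)=J+\frac\rho{2a^2}\Big[(a+D)(e^{-Y}w^2-1)-2D(1-\epsilon)(w-1)\Big].
\]
By uniqueness for the Cauchy problem, $\theta>0$.

\textit{Third step: the differential inequality.} We compute
\[
F'-m(F-J)=\frac\rho{2a^2}\Big[D(a+D)\big(2(1-\epsilon)w-e^{-Y}w^2\big)+m(a-D+2D\epsilon)\Big].
\]
Here $\ell\le2$, so $\hat X\le2$, $\epsilon\le1$ and $Y\le1/2$. The quadratic in $w$ is at most $(1-\epsilon)^2e^Y\le(1-\epsilon)^2+e^Y-1$. Since $D(a+D)+m(a-D)=2a^2$, we obtain $F'-m(F-J)\le\rho(1+D\Xi)$, where
\[
\Xi=\frac54\hat X+\frac{25}{32}(a+D)\hat X^2+(1+a)\phi\,\frac{e^Y-1}{a^2}.
\]
The last term is at most $\frac{11}6\phi\hat Y$. Hence
\[
\frac{11}6R-\Xi\ge\hat X\Big[\frac{11}6\Big(\frac7{22}-\phi\Big)-\frac{110a-70(1+a)\phi}{96}\,\hat X\Big]\ge0 ,
\]
because $110a-70(1+a)\phi\le\frac{175}2(\frac7{22}-\phi)$ for $a\le1/4$, and $\hat X\le2$. Recalling that $R=Kg(J)$ and $K\ge1$, we conclude that $F'\le\Lambda+mF$ with
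\[
\Lambda=\Lambda(J):=(1+cJ)\Big(1+\frac{11}6D\,g(J)\Big)-mJ .
\]

\textit{Fourth step: contradiction with Lemma \ref{lem:period}.} We have $(1+cJ)g(J)\le J+cJ^2/2$, and \eqref{n1} gives $c+\frac{11}6D\le\frac23+\frac{11}6m$. Therefore
\begin{equation}\label{Lup}
\Lambda(J)\le1+\Big(\frac23+\frac56m\Big)J+\frac{11}{14}mJ^2 .
\end{equation}
In particular $\Lambda(1/3)\le(4+m)/3$. From the definition of $\Lambda$ and $c\le6/7$, we also get $\Lambda(23)\le21+135D-23m\le23(4+m)$. The function $\Lambda(J)$ is convex, so $\Lambda(J)\le(4+m)J$ on $[1/3,23]$. The first inequality of Lemma \ref{lem:period} thus forces $J<1/3$.

Then \eqref{Lup} gives $\Lambda\le1+c_mJ+\delta J^2$, with $\delta=\frac{11}{14}m-\frac12m^2\in(0,\frac13)$. The second inequality of Lemma \ref{lem:period} yields
\[
c_m\le2\delta\Lambda\le\tfrac{56}{27}\delta+\tfrac29c_m,\qquad\text{that is,}\qquad c_m\le\tfrac83\delta .
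\]
But $c_m-\frac83\delta=\frac23-\frac{53}{42}m+\frac32m^2$ is positive for every $m$.
\end{proof}

\section{The sharp Gagliardo--Nirenberg inequality}\label{sec:GN}

In this section $d\ge6$.

\subsection{The estimate at a fixed radius}

For $\theta\in\Sigma$ let
\[
\tilde\theta=\min\{\theta,e^4\},\qquad \tilde B=\Big\langle s\int_0^\theta w\min\{w,e^4\}^a\,dw\Big\rangle,\qquad \tilde X=\log\tilde B .
\]
Using Lemma \ref{lem:var}, we see that $1\le\E_\theta\tilde\theta^a\le\tilde B\le\min\{B,\frac s2e^{4a}\}$. The following quantities depend on $\theta$, and on a radius through the functions of Section \ref{sec:soliton}. Variances and covariances refer to $\E_\theta$.
\begin{gather*}
\gamma=\sqrt{1+2\nu\tilde X},\qquad
\cN=\gamma^2+\frac{2\nu B}{A\tilde B}\operatorname{Cov}(\theta^a,\tilde\theta^a)+\frac{\nu^2B^2}{\gamma^2A\tilde B^2}\operatorname{Var}(\tilde\theta^a),\\
\cR=\frac2p(b+1)\log A-\frac2sb\log(B\gamma)-\frac2sb_1\log\Big(1+\frac{h\nu'\tilde X}{b_1\gamma^2}\Big)+h^2(\cN-1).
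\end{gather*}
The quantity $\cR$ is the error produced by the transport argument below.

\begin{lemma}\label{lem:R}
At every radius and for every $\theta\in\Sigma$, we have $\cR\le\lambda g(J)$. The inequality is strict unless $\theta\equiv1$.
\end{lemma}

\begin{proof}
Both sides vanish if $\theta\equiv1$, so let $\theta$ be nonconstant. Recall that $\nu,\nu'\ge0$.

\textit{First case: $\ell\le4$.} Then $\tilde\theta=\theta$ and $\tilde B=B$, so that
\[
\cN-1=2\nu X+(2\nu+\nu^2/\gamma^2)(1-e^{-Y})\le2\nu X+(2\nu+\nu^2)Y .
\]
We use $\log(1+z)\ge z-z^2/2$ for $z\ge0$, and $\gamma^{-2}\ge1-2\nu X$. With the notation \eqref{Dphi}, we get
\[
\cR\le\frac{\lambda\phi}{a^2}\log A-\frac2s\cB X+\frac2s\Big(\nu^2b+2\nu h\nu'+\frac{(h\nu')^2}{2b_1}\Big)X^2 .
\]
By \eqref{lin} and \eqref{n3}, the right-hand side is at most $\lambda R(\theta)$. Proposition \ref{prop:seg} concludes.

\textit{Second case: $\ell>4$.} The ratio $\tilde\theta/\theta$ is a nonincreasing function of $\theta$. Chebyshev's inequality for the measure $\theta^s\,dy$ gives $B\,\E_\theta[\theta^a\tilde\theta^a]\le A\,\E_\theta\tilde\theta^a$. Hence $B\operatorname{Cov}(\theta^a,\tilde\theta^a)\le(A-B^2)\tilde B$. With Lemma \ref{lem:var}, this yields
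\[
\cN-1\le2\nu(X+Y)+\nu^2(e^{5a^2}-1).
\]
We drop from $\cR$ the two nonpositive terms coming from $\log\gamma$ and from $\nu'$. Since $\frac2p(b+1)\le V+h^2$ and $\frac2p(b+1)-\frac2sb\le1$,
\[
\cR\le(V+h^2+1+2\nu h^2)(X+Y)+\nu^2h^2(e^{5a^2}-1).
\]
We have $a^2\nu^2h^2\le\lambda\phi\le\frac7{22}\lambda$ and $e^{5a^2}-1\le6a^2$. By \eqref{XY}, \eqref{n2} and \eqref{gl}, it follows that $\cR\le\lambda(3\ell+2)<\lambda g(J)$.
\end{proof}

\subsection{Transport to the soliton}

\begin{proof}[Proof of Theorem \ref{thm:GN}]
Call $u$ \emph{admissible} if it belongs to $H^1\cap C^1(\R^N\times[0,\pi])$, is positive and radial in $x$, and decays exponentially. We first treat admissible functions. Inequality \eqref{GN} is invariant under $u\mapsto Cu(\sigma x,y)$, so we assume that
\[
\|u\|_p=\|Q\|_p,\qquad\|\nabla_xu\|_2=\|\nabla Q\|_2 .
\]
Let $\omega_1=d/(d+2)=\lambda/c$ and $\omega_2=2/(d+2)$. Fix $k_1,k_2>0$ with $k_1^{\omega_1}k_2^{\omega_2}=1$, and define a function of $r=|x|$ by
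\[
\mathcal D=\av{u_r^2}+k_1\omega_1\av{u^2+c\,u_y^2}+k_2\omega_2\av{u^2}.
\]

\textit{First step: the transport map.} Define an increasing diffeomorphism $T$ of $(0,\infty)$ by
\[
\int_{|x|<r}\av{u^p}\,dx=\int_{|x|<T(r)}Q^p\,dx .
\]
Put $t=T'$, $\tau=T/r$ and $z=(t\tau^{N-1})^{1/n}$. From now on, the functions of Section \ref{sec:soliton} are evaluated at $T(r)$. Functionals on $\Sigma$ are evaluated at $\theta=u(r,\cdot)/\av{u^2}^{1/2}$. Then $r^{N-1}=tT^{N-1}z^{-n}$, and
\begin{equation}\label{jac}
\av{u^p}=Q^pz^n,\qquad\av{u^s}=Q^sz^{n-1}BA^{-s/p},\qquad\av{u^2}=Q^2z^{n-2}A^{-2/p}.
\end{equation}
The ratio $\tau$ has a positive limit at $r=0$. It is bounded away from zero at infinity, because $u$ decays exponentially and $Q'/Q\to-1$.

\textit{Second step: completing a square.} Consider
\[
W=\frac1s\,hP\,\av{u^s}\,\gamma
\]
as a function of the radius $T$ and of the section $u(r,\cdot)$. Let $\nabla W$ be its gradient in the second variable, for the scalar product $\av{f_1f_2}$. Since $(hP)'=b_1P$,
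\begin{gather*}
\partial_TW=\frac1sP\av{u^s}\gamma\Big(b_1+\frac{h\nu'\tilde X}{\gamma^2}\Big),\\
\nabla W=hP\av{u^2}^{p/4}\,\theta\Big(\gamma\theta^a+\frac{\nu B}{\gamma\tilde B}\big(\tilde\theta^a-\E_\theta\tilde\theta^a\big)\Big),\qquad \av{|\nabla W|^2}=h^2P^2\av{u^p}\,\cN .
\end{gather*}
We expand $\av{(u_r+\nabla W)^2}\ge0$ and use $\frac d{dr}W=t\,\partial_TW+\av{u_r\nabla W}$. This gives
\[
\av{u_r^2}\ge-2r^{1-N}\frac d{dr}(r^{N-1}W)+2t\,\partial_TW+2\frac{N-1}rW-\av{|\nabla W|^2}.
\]
By \eqref{jac}, it follows that $r^{N-1}\mathcal D\ge-2\frac d{dr}(r^{N-1}W)+tT^{N-1}Q^2\,\Phi$, where
\[
\Phi=\omega_1\frac{k_1(1+cJ)}{z^2A^{2/p}}+\omega_2\frac{k_2}{z^2A^{2/p}}
+\frac{2b_1}s\,\frac{tB\gamma}{zA^{s/p}}\Big(1+\frac{h\nu'\tilde X}{b_1\gamma^2}\Big)+\frac{2b_2}s\,\frac{\tau B\gamma}{zA^{s/p}}-h^2\cN .
\]

\textit{Third step: the null Lagrangian.} Apply $w\ge1+\log w$ to the four factors multiplying $\omega_1$, $\omega_2$, $2b_1/s$ and $2b_2/s$. The terms containing $t$, $\tau$ and $z$ add up to
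\[
\frac2s\big[b_1\log t+b_2\log\tau-(b+s)\log z\big]=\frac2{sn}\Big[S\log\frac t\tau+\big((d+2)b-Ns\big)\log\tau\Big].
\]
Since $S\ge0$, we may replace $\log(t/\tau)$ by the smaller quantity $1-\tau/t$. By \eqref{S}, the resulting bracket times $tT^{N-1}Q^2$ equals $\frac d{dr}(T^NQ^2S\log\tau)$. Hence
\begin{equation}\label{calib}
r^{N-1}\mathcal D\ge\frac d{dr}\Big(\frac2{sn}T^NQ^2S\log\tau-2r^{N-1}W\Big)+tT^{N-1}Q^2\Big(1+\frac2sb-h^2+\lambda g(J)-\cR\Big).
\end{equation}

\textit{Fourth step: integration.} The expression under the derivative vanishes at $r=0$. Its first term has nonnegative lower limit at infinity, since $\tau$ is bounded below. For the second term, $\gamma$ is bounded and $\av{u^s}^2\le\av{u^p}\av{u^2}$. So
\[
\int_{\R^N}W\,dx\le C\Big(\int_{\R^N} h^2P^2\av{u^p}\,dx\Big)^{1/2}\|u\|_2=C\|\nabla Q\|_2\|u\|_2<\infty ,
\]
and $r^{N-1}W\to0$ along a sequence of radii tending to infinity. Also $\E_Q[1+\frac2sb-h^2]=M_1$. Integrating \eqref{calib} and using Lemma \ref{lem:R}, we obtain $\int_{\R^N}\mathcal D\,dx\ge\|Q\|_p^p$. By \eqref{poh} and our normalization, this means
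\[
k_1\omega_1\big(\|u\|_2^2+c\|\partial_yu\|_2^2\big)+k_2\omega_2\|u\|_2^2\ge\|Q\|_2^2 ,
\]
with strict inequality unless $\partial_yu\equiv0$. Choose $k_1,k_2$ so that $k_1(\|u\|_2^2+c\|\partial_yu\|_2^2)=k_2\|u\|_2^2$. This proves the theorem for admissible $u$.

\textit{Fifth step: general functions.} Let $u^*$ be the Schwarz rearrangement of $|u|$ in $x$. It has the same $L^2$ and $L^p$ norms as $u$, and neither $\|\nabla_xu\|_2$ nor $\|\partial_yu\|_2$ increases \cite[Section 3]{SVV}. It is an $H^1$ limit of admissible functions: mollify, cut off, and add a small Gaussian. This proves \eqref{GN}.

If $u\neq0$ gives equality, then so does $u^*$, and $\|\partial_yu^*\|_2=\|\partial_yu\|_2$. As an extremal, $u^*$ solves $-C_1\Delta_xu^*-C_2\partial_y^2u^*+C_3u^*=(u^*)^{p-1}$ with Neumann conditions and constants $C_i>0$. The exponent is Sobolev subcritical. By elliptic regularity and the maximum principle, $u^*$ is admissible. Therefore $\|\partial_yu\|_2=\|\partial_yu^*\|_2=0$.
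\end{proof}

\section{Global minimality of the semi-trivial solution}\label{sec:mass}

Write the mass as $\mu=l\|Q\|_2^2\,\omega^{d/2}$. The semi-trivial solution is then $\omega^{1/(2a)}Q(\sqrt\omega x)$. If $\cG=[0,l]$, we set $u(x,y)=\omega^{1/(2a)}v(\sqrt\omega x,\pi y/l)$. With the norms of Theorem \ref{thm:GN}, the constraint becomes $\|v\|_2=\|Q\|_2$. By \eqref{poh}, $E_p(u)$ is a fixed positive multiple of
\begin{equation}\label{Ek}
\mathcal E_k(v)=N\frac{\|\nabla_xv\|_2^2}{\|\nabla Q\|_2^2}+(d+2)k\,\frac{\|\partial_yv\|_2^2}{\|Q\|_2^2}-(N+d)\frac{\|v\|_p^p}{\|Q\|_p^p},\qquad k=\frac{\pi^2}{l^2\omega}.
\end{equation}
We have $\mathcal E_k(Q)=-d$. By \eqref{mu1}, $\mu\le\mu_1$ if and only if $k\ge\lambda$.

\subsection{The case $d\ge6$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider first the segment, with $k\ge\lambda$. Raise \eqref{GN} to the power $a$ and apply the arithmetic-geometric mean inequality. For $\|v\|_2=\|Q\|_2$ we get
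\[
(N+d)\frac{\|v\|_p^p}{\|Q\|_p^p}\le N\frac{\|\nabla_xv\|_2^2}{\|\nabla Q\|_2^2}+d\Big(1+c\,\frac{\|\partial_yv\|_2^2}{\|Q\|_2^2}\Big).
\]
Since $dc=(d+2)\lambda$, this shows that $\mathcal E_k(v)\ge-d$, strictly unless $\partial_yv\equiv0$.

On a general graph, the $y$-decreasing rearrangement of \cite[Section 3]{SVV} maps $|u|$ to a function on $\R^N\times[0,l]$. It preserves the $L^2$ and $L^p$ norms, and it increases neither $\|\nabla_xu\|_2$ nor $\|\partial_yu\|_2$. Let $\omega\le\pi^2/(\lambda l^2)$ and let $u$ be a ground state. Its energy is at most that of the semi-trivial solution. By the case of the segment, the rearrangement is independent of $y$ and has the same energy as $u$. Hence $\|\partial_yu\|_2=0$.

If $\cG$ is covered by cycles, the $y$-symmetric rearrangement of \cite[Section 3]{SVV} has the same properties. It is an even function on a circle of length $l$. We restrict it to a segment of length $l/2$, and reach the same conclusion for $\omega\le4\pi^2/(\lambda l^2)$.

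This proves the bounds in ($ii$). For the segment and the circle they equal $\mu_1$. A ground state independent of $y$ is a ground state on $\R^N$, hence the soliton up to sign and translations. For $\mu>\mu_1$ the soliton is not a local minimizer \cite[Theorem 1.5]{SVV}, so every ground state depends on $y$.
\end{proof}

\subsection{Crossover before the instability}

We use test functions of product form. Comparison with a logarithmic inequality was used in a similar way for Caffarelli--Kohn--Nirenberg inequalities in \cite{DETT}. For $\theta\in\Sigma$ let $\mathcal H=\av{\theta^2\log\theta}$. By Jensen's inequality, $(N+d)\log A\ge4\mathcal H$. If $\theta$ is proportional to $1+\varepsilon\cos y+\frac{\varepsilon^2}{12}\cos2y$, then
\[
J=\tfrac12\varepsilon^2-\tfrac{17}{72}\varepsilon^4+o(\varepsilon^4),\qquad \mathcal H=\tfrac12\varepsilon^2-\tfrac{23}{72}\varepsilon^4+o(\varepsilon^4)=J-\tfrac13J^2+o(J^2).
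\]
Consequently, for every $j\in(0,6)$ there is $\theta\in\Sigma$ with
\begin{equation}\label{six}
4\mathcal H>j\log(1+4J/j).
\end{equation}
We also note that $j\log(1+w/j)$ increases with $j$ for each $w>0$.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
It suffices to find a function of mass $\mu_1$ with less energy than the semi-trivial solution. By continuity, the same then holds for slightly smaller masses. The circle reduces to the segment by reflection.

On the segment, take $v=\sigma^{N/2}Q(\sigma x)\theta(y)$ with $\sigma^2=A^{(N+d)/d}$. Then $\mathcal E_\lambda(v)=d\,(cJ-A^{(N+d)/d})$. This is less than $-d$ as soon as
\begin{equation}\label{test}
4\mathcal H>d\log(1+cJ).
\end{equation}

($i$) Fix $\theta$ satisfying \eqref{six} with $j=d_0$. For $N\ge60$, Lemma \ref{lem:lambda} gives $c\le4(1+8/N)/d$. So \eqref{test} holds for all $d\le d_0$ once $N$ is large.

($ii$) For $N\ge2$ and $d\ge1$, \eqref{lam} gives $c\le3s\le8$. For Gaussians $\theta$ concentrating at $y=0$, we have $J\to\infty$ and $e^{4\mathcal H}/J\to8\pi/e>8$. So there is a fixed $\theta$ with $4\mathcal H>\log(1+8J)$. Take $d_1=4\mathcal H/\log(1+8J)$.

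($iii$) After dilating the graph we may assume $\alpha_1=\lambda$, so that $Q$ has mass $\mu_1$. The function $\psi(x)\varphi(y)$ is orthogonal to $Q$. It lies in the kernel of the Hessian of $E_p+\frac12\|\cdot\|_2^2$ at $Q$. Moreover, $\psi/Q$ is bounded by Lemma \ref{lem:beta}. Normalize $Q+t\psi\varphi$ to a function $u_t$ of mass $\mu_1$; the normalizing factor is $1+O(t^2)$. Then
\[
E_p(u_t)=E_p(Q)-\frac{(p-1)(p-2)}6\,t^3\int_{\R^N}Q^{p-3}\psi^3\int_\cG\varphi^3+O(t^4),
\]
which is less than $E_p(Q)$ for small $t$ of the right sign.
\end{proof}

\subsection{The critical width of a slab}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
Rescale $y$ and set $k=\pi^2/L^2$. The problem is to minimize
\[
\mathcal Q_k(v)=\frac{\|\nabla_xv\|_2^2+k\|\partial_yv\|_2^2+\|v\|_2^2}{\|Q\|_p^{p-2}\,\|v\|_p^2},
\]
whose minimum among functions independent of $y$ is $1$.

Let $d\ge6$. Raise \eqref{GN} to the power $2/n$ and apply the arithmetic-geometric mean inequality with weights $N/n$, $2/n$, $d/n$. By \eqref{poh}, this gives $\mathcal Q_k(v)\ge1$ for $k\ge\lambda$, strictly unless $\partial_yv\equiv0$. For $k<\lambda$, the second variation at $Q$ is negative in the direction $\psi(x)\cos y$. This proves the first statement.

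For $v=Q(\sqrt{1+\lambda J}\,x)\theta(y)$ we find
\[
n\log\mathcal Q_\lambda(v)=(d+2)\log(1+\lambda J)-(N+d)\log A\le(d+2)\log(1+\lambda J)-4\mathcal H .
\]
Fix $\theta$ satisfying \eqref{six} with $j=d_0+2<6$. By Lemma \ref{lem:lambda}, the right-hand side is negative for all $d\le d_0$ once $N$ is large. Then $\mathcal Q_k(v)<1$ for some $k>\lambda$, that is, $L_*<\pi/\sqrt\lambda$.
\end{proof}

\end{document}
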